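\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\tilde{\widetilde}
\def\bar{\overline}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{setting}[thm]{Setting}
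\newtheorem{notation}[thm]{Notation}
\newtheorem*{cl}{Claim}

\title{Perfectoid towers and $F$-liftable tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a $p$-torsionfree ring such that $R/pR$ is Noetherian and $F$-finite. We prove that the small tilt of any perfectoid tower arising from $(R,(p))$ is $F$-liftable, with no homogeneity assumption. Conversely, every $F$-liftable weakly normal complete local ring of positive dimension with perfect residue field is such a tilt. Liftability modulo $p^3$ can fail. As a consequence, we obtain a normal complete intersection that admits a perfectoid tower but is not of the form $A/I$ for any prism $(A,I)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Perfectoid towers, defined by Ishiro--Nakazato--Shimomoto \cite{INS25}, approximate perfectoid rings by sequences $R=R_0\to R_1\to\cdots$ of rings that may be Noetherian. A tower arising from $(R,(p))$ has a \emph{small tilt}. This is a reduced ring $B$ of characteristic $p$, with an element $\varpi$ such that $B/\varpi B\cong R/pR$.

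Ishizuka \cite{Ish26} constructed towers over $R=A/I$ for suitable prisms $(A,I)$; their small tilt is $A/pA$. Related constructions from Frobenius lifts are due to Ishiro--Shimomoto \cite{IS25} and, for rational double points, to Hayashi \cite{Hay26b}. Towers obtained from ramification theory appear in \cite{HIS26}. Hayashi \cite{Hay26a} compared the singularities of $R$ and $B$, and introduced the slightly weaker notion of a preperfectoid tower.

In the opposite direction, Yamaguchi \cite[Theorem 1.1]{Yam26} proved that $R/pR$ is $F$-liftable if $R$ is $p$-torsionfree, has a preperfectoid tower arising from $(R,(p))$, and is defined by homogeneous equations over $W(k)$ with $k$ perfect. The last hypothesis cannot simply be deleted. Indeed, the regular ring $W(k)\ps{x_1,\dots,x_n}/(p-f)$ has a tower \cite[Example 3.62 (1)]{INS25}, and its special fiber is an arbitrary hypersurface. We show that the ring which is always $F$-liftable is the small tilt.

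\begin{thm}[Theorem \ref{thm tilt} and Proposition \ref{prop fiber}]\label{main1}
Let $R$ be a $p$-torsionfree ring such that $R/pR$ is Noetherian and $F$-finite. Suppose that a preperfectoid tower arising from $(R,(p))$ is given.
\begin{enumerate}
\item Its small tilt is $F$-liftable.
\item Suppose that $R=W(k)\ps{x_1,\dots,x_n}/(f_1,\dots,f_m)$, where $k$ is perfect and the $x_j$ have positive weights. If each $f_l$ is homogeneous modulo $p$, say of degree $e_l$, and has no terms of degree less than $e_l$ modulo $p^2$, then $R/pR$ is also $F$-liftable.
\end{enumerate}
\end{thm}

Part (1) uses all the transition maps of the tower. Part (2) contains Yamaguchi's theorem and is a small variation on his proof, which uses only the first one. Our next result says that (1) is the only obstruction.

\begin{thm}[Corollary \ref{cor iff}]\label{main2}
Let $B$ be a weakly normal (for example, normal) complete Noetherian local ring of characteristic $p$, with positive dimension and perfect residue field. Then $B$ is the small tilt of a $p$-torsionfree perfectoid tower arising from some pair $(R,(p))$ if and only if $B$ is $F$-liftable.
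\end{thm}

Theorem \ref{thm converse} gives a finer statement, in which $B$ is only reduced and $\varpi$ is prescribed. In view of \cite{Ish26}, one might hope that Theorem \ref{main1} reflects a stronger fact, namely that every ring with a tower comes from a prism. This is false.

\begin{thm}[Theorem \ref{thm prism}]\label{main3}
Let $k$ be a perfect field of characteristic $p>0$, let $H:=zw(z+w)$, and let $N$ be a sufficiently large multiple of $p$. Then
\[
R:=W(k)\ps{x,y,z,w}/(xy-H^p,\ p-x^N+y^{N+1})
\]
is a normal domain with reduced special fiber, and the following hold.
\begin{enumerate}
\item $R$ admits a perfectoid tower arising from $(R,(p))$ whose small tilt is not $F$-liftable modulo $p^3$.
\item There is no prism $(A,I)$ with $A/I\cong R$.
\end{enumerate}
\end{thm}

Theorem \ref{main1} also gives nonexistence results for inhomogeneous rings.

\begin{thm}[Theorem \ref{thm ci}]\label{main4}
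Let $R$ be a $p$-torsionfree complete Noetherian local ring with perfect residue field of characteristic $p$. Suppose that $R/pR$ is a complete intersection which is regular in codimension three. Then $R$ admits a perfectoid tower arising from $(R,(p))$ if and only if $R$ is regular.
\end{thm}

For homogeneous $R$ whose special fiber is an isolated singularity, this was shown in \cite[Example 3.4]{Yam26}. Both proofs rest on work of Kawakami--Takamatsu \cite{KT26a}. Note that Theorem \ref{main2} characterizes the tilts; we do not obtain an intrinsic characterization of the rings $R$ themselves.

Section 2 collects the facts about towers and Frobenius lifts that we need. Theorems \ref{main1}--\ref{main4} are proved in Sections 3--6, in this order. Appendix A contains two approximation arguments used in Section 4.

\section{Preliminaries}
\begin{notation}
Throughout, $p$ is a prime and $k$ is a perfect field of characteristic $p$.
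\begin{enumerate}
\item A bar denotes reduction modulo $p$.
\item For a vector or matrix $S$, we write $S^{(p)}$ for its entrywise $p$-th power. For an ideal $I$, the notation $S\in I$ means that all entries of $S$ lie in $I$.
\item On $W(k)\ps{x_1,\dots,x_n}$, we write $\phi$ for the Frobenius lift with $\phi(x_j)=x_j^p$. We set $\delta(f):=(\phi(f)-f^p)/p$ and $\partial_j:=\partial/\partial x_j$.
\item An $\F_p$-algebra $B$ is \emph{$p$-root closed} in an overring $C$ if $c\in C$ and $c^p\in B$ imply $c\in B$. A reduced Noetherian $\F_p$-algebra is \emph{weakly normal} if it is $p$-root closed in its total ring of fractions.
\end{enumerate}
\end{notation}

\subsection{Perfectoid towers}
For a $p$-torsionfree ring $R$, the definitions of \cite{INS25,Hay26a} take the following form.

\begin{setting}\label{setting tower}
A \emph{preperfectoid tower arising from $(R,(p))$} is a sequence $R=R_0\xrightarrow{t_0}R_1\xrightarrow{t_1}\cdots$ of $p$-torsionfree rings with the following properties.
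\begin{enumerate}
\item Each $\bar{t_i}:\bar{R_i}\to\bar{R_{i+1}}$ is injective.
\item There are surjective homomorphisms $F_i:\bar{R_{i+1}}\to\bar{R_i}$ such that $\bar{t_i}\circ F_i$ is the Frobenius morphism.
\item There is $\pi\in R_1$ such that $\pi^pR_1=pR_1$ and $\ker F_i=\pi\bar{R_{i+1}}$ for all $i$.
\end{enumerate}
The tower is \emph{perfectoid} if, in addition, $p$ lies in the Jacobson radical of every $R_i$. Its \emph{small tilt} is $B:=\varprojlim(\bar{R_i},F_i)$. We write $b^{(i)}$ for the image of $b\in B$ in $\bar{R_i}$.
\end{setting}

The next lemma is essentially contained in \cite{INS25}. We recall its proof.

\begin{lem}\label{lem tilt}
There is a non-zero-divisor $\varpi\in B$ such that the projections induce isomorphisms $B/\varpi^{p^i}B\cong\bar{R_i}$. Under them, $\bar{t_i}$ is given by $b\mapsto b^p$. The ring $B$ is reduced, $\varpi$-adically complete and $p$-root closed in $B[1/\varpi]$. If $\bar R$ is Noetherian and $F$-finite, then so is $B$.
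\end{lem}
\begin{proof}
By (2), the projections are surjective and $\bar{t_i}(b^{(i)})=(b^{(i+1)})^p$. Hence $B$ is reduced by (1). Choose $\varpi$ with $\varpi^{(1)}=\bar\pi$. Then $\varpi^{p^i}$ and $\pi$ have the same image in $\bar{R_{i+1}}$, and this image generates $\ker F_i$. If $b^{(i)}=0$, we can therefore choose $c_i,c_{i+1},\ldots\in B$ successively so that $b=\sum_{j\ge i}\varpi^{p^j}c_j$. The series $\sum_{j\ge i}\varpi^{p^j-p^i}c_j$ converges in the inverse limit, so $b\in\varpi^{p^i}B$. This gives the isomorphisms and the completeness.

If $\varpi b=0$, then $\pi b^{(i+1)}=0$. Since $\pi$ is a non-zero-divisor on $R_{i+1}$, we get $b^{(i+1)}\in\pi^{p-1}\bar{R_{i+1}}$, and so $b^{(i)}=0$ for all $i$. Condition (1) says that $b^p\in\varpi^{p^{i+1}}B$ implies $b\in\varpi^{p^i}B$ for all $i$. This is equivalent to $p$-root closedness in $B[1/\varpi]$. The last assertion follows from completeness, by \cite[Tag 05GH]{Stacks} and the complete form of Nakayama's lemma.
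\end{proof}

We call $(B,(\varpi))$ the \emph{tilt} of the tower.

\subsection{$F$-liftability}
\begin{defn}
An $\F_p$-algebra $B$ is \emph{$F$-liftable modulo $p^n$} if there is a flat $\Z/p^n$-algebra $\tilde B$ with $\tilde B/p\tilde B\cong B$ and an endomorphism of $\tilde B$ that lifts the Frobenius morphism. For $n=2$ we say that $B$ is \emph{$F$-liftable}.
\end{defn}

If $B$ is a $k$-algebra, then $\tilde B$ is automatically a $W_n(k)$-algebra compatibly with Frobenius. So this agrees with \cite[Definition 1.1]{Zda18}.

Let $V(b):=(0,b)\in W_2(B)$. Since $p(a,b)=V(a^p)$, the kernel of
\[
E:=W_2(B)/pW_2(B)\longrightarrow B
\]
is the square-zero ideal $M:=V(B)/V(B^p)$. Its $B$-module structure is $a\cdot V(b)=V(a^pb)$. The following criterion is well known; see \cite[Theorem 2.7]{Yu24} for the smooth case.

\begin{lem}\label{lem section}
If $B$ is reduced and $E\to B$ has a ring-theoretic section $s$, then $B$ is $F$-liftable.
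\end{lem}
\begin{proof}
Let $\tilde B\subseteq W_2(B)$ be the preimage of $s(B)$. The formula $p(a,b)=V(a^p)$ shows that the kernel $pW_2(B)$ of $\tilde B\to B$ equals $p\tilde B$. As $B$ is reduced, this is also the annihilator of $p$ in $\tilde B$. Thus $\tilde B$ is flat over $\Z/p^2$. The Witt vector Frobenius is congruent to the $p$-th power map modulo $pW_2(B)=p\tilde B$, so it restricts to a Frobenius lift on $\tilde B$.
\end{proof}

\section{Perfectoid towers and $F$-liftability of the small tilt}
We work in Setting \ref{setting tower}, with $E$ and $M$ attached to the small tilt $B$. Each transition map splits $E\to B$ approximately, and the precision improves as we go up the tower.

\begin{prop}\label{prop approximate}
For every $i\ge0$, the surjection $E/\varpi^{p^i}M\to B$ has a ring-theoretic section.
\end{prop}
\begin{proof}
The first ghost component gives a ring homomorphism
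\[
w:W_2(B)\longrightarrow W_2(\bar{R_{i+1}})\longrightarrow R_{i+1}/p^2R_{i+1},\qquad w(a,b)=\tilde a^p+p\tilde b,
\]
where $\tilde a,\tilde b\in R_{i+1}$ lift $a^{(i+1)},b^{(i+1)}$. Let $E_i\subseteq W_2(B)$ be the preimage under $w$ of the image of $R_i$. It is a subring.

Given $a\in B$, let $x\in R_i$ lift $a^{(i)}$. Then $t_i(x)-\tilde a^p\in pR_{i+1}$, so $(a,b)\in E_i$ for some $b$. Hence $E_i\to B$ is surjective.

Next, $V(b)\in E_i$ means that $p\tilde b\equiv t_i(x)\pmod{p^2}$ for some $x\in R_i$. Since $\bar{t_i}$ is injective, such an $x$ lies in $pR_i$. Since $R_{i+1}$ is $p$-torsionfree, the condition is then equivalent to $b^{(i+1)}\in\bar{t_i}(\bar{R_i})$. By Lemma \ref{lem tilt},
\[
E_i\cap V(B)=V(B^p+\varpi^{p^{i+1}}B).
\]
The right-hand side is the preimage of $\varpi^{p^i}M$ in $W_2(B)$. So the image of $E_i$ in $E/\varpi^{p^i}M$ maps isomorphically onto $B$.
\end{proof}

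\begin{thm}\label{thm tilt}
If $R/pR$ is Noetherian and $F$-finite, then $B$ is $F$-liftable.
\end{thm}
\begin{proof}
Since $M^2=0$ and $B$ is reduced, $E$ is a $B^p$-algebra via $a^p\mapsto e^p$, where $e\in E$ is any lift of $a$. Every section in Proposition \ref{prop approximate} is automatically $B^p$-linear.

By Lemma \ref{lem tilt}, $M$ is a finite $B$-module and there is a finite presentation
\[
B=B^p[X_1,\dots,X_n]/(g_1,\dots,g_m).
\]
Let $b_j\in B$ be the image of $X_j$, and choose a lift $e_j\in E$ of $b_j$. Then $g(e)\in M^m$. For $\mu\in M^n$ we have
\[
g(e+\mu)=g(e)+J\mu,\qquad J:=\bigl((\partial g_l/\partial X_j)(b)\bigr)_{l,j}.
\]
By Proposition \ref{prop approximate}, the class of $g(e)$ in the finite $B$-module $M^m/JM^n$ is divisible by $\varpi^{p^i}$ for all $i$. As $\varpi$ lies in the Jacobson radical of $B$, this class vanishes by Krull's intersection theorem. So $g(e+\mu)=0$ for some $\mu$, and $X_j\mapsto e_j+\mu_j$ defines a section of $E\to B$. Now apply Lemma \ref{lem section}.
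\end{proof}

We turn to the special fiber, following the proof of \cite[Theorem 3.3]{Yam26}.

\begin{prop}\label{prop fiber}
Let $T:=W(k)\ps{x_1,\dots,x_n}$ with $\deg x_j=d_j>0$, and suppose that $R=T/(f_1,\dots,f_m)$. Assume that $f_l\equiv f_l^0+pf_l^+\pmod{p^2}$, where $f_l^0$ is homogeneous of degree $e_l$ and all monomials of $f_l^+$ have degree greater than $e_l$. Then $\bar R$ is $F$-liftable.
\end{prop}
\begin{proof}
We use \cite[Proposition 3.2]{Yam26} and the Claim in the proof of \cite[Theorem 3.3]{Yam26}, neither of which uses homogeneity. They provide $v\in\bar R^\times$ and $g_l,c_j\in\bar R$ such that
\[
\delta(f_l)=vg_l^p+\sum_jc_j(\partial_jf_l)^p\quad\text{in }\bar R,
\]
and such that $\sum b_l\bar{f_l}=0$ in $\bar T$ implies $\sum b_lg_l=0$ in $\bar R$.

We have $\delta(f_l)\equiv\delta(f_l^0)+(f_l^+)^p\pmod p$. Divide the displayed equation by $v$ and take the component of degree $pe_l$. Let $G_l\in T$ lift the component of $g_l$ of degree $e_l$, multiplied by the $p$-th root of the constant term of $v$. We obtain $c'_j\in T$, independent of $l$, with
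\[
\delta(f_l^0)=G_l^p+\sum_jc'_j(\partial_jf_l)^p\quad\text{in }\bar R.
\]
Put $f'_l:=f_l^0-pG_l$. Then $\delta(f'_l)\equiv\delta(f_l^0)-G_l^p\pmod p$. By Taylor's formula, the Frobenius lift $x_j\mapsto x_j^p-pc'_j$ preserves the ideal $(p^2,f'_1,\dots,f'_m)$.

It remains to see that the quotient by this ideal is flat over $\Z/p^2$. For this it suffices to lift each homogeneous relation $\sum\bar{b_l}\,\bar{f_l}=0$, where the $b_l\in T$ are homogeneous. As $R$ is $p$-torsionfree, $\sum b_lf_l\in p(f)\subseteq p(f^0)+p^2T$. The last ideal is homogeneous, so it contains $\sum b_lf_l^0$. Also $\sum b_lG_l\in(f^0,p)$, by taking a homogeneous component of $\sum b_lg_l=0$. Hence $\sum b_lf'_l\in p(f')+p^2T$, as required.
\end{proof}

\section{Towers with a prescribed tilt}\label{section converse}
In this section, $(B,\m)$ is a reduced complete Noetherian local ring of characteristic $p$, with positive dimension and residue field $k$. Let $\fs$ be the radical ideal defining the union of the singular locus and the closed point. It contains a non-zero-divisor.

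\begin{thm}\label{thm converse}
There is an integer $N$ such that, for every $\varpi\in\fs^N$, the following conditions are equivalent.
\begin{enumerate}
\item $(B,(\varpi))$ is the tilt of a $p$-torsionfree perfectoid tower arising from some pair $(R,(p))$.
\item $B$ is $F$-liftable, $\varpi$ is a non-zero-divisor, and $B$ is $p$-root closed in $B[1/\varpi]$.
\end{enumerate}
When they hold, the tower can be chosen to consist of complete Noetherian local rings.
\end{thm}

\begin{cor}\label{cor iff}
If $B$ is weakly normal, then $B$ is the small tilt of a $p$-torsionfree perfectoid tower arising from some pair $(R,(p))$ if and only if $B$ is $F$-liftable.
\end{cor}
\begin{proof}
Necessity is Theorem \ref{thm tilt}. For sufficiency, apply Theorem \ref{thm converse} to any non-zero-divisor in $\fs^N$.
\end{proof}

\begin{eg}
Over an algebraically closed field, cusp surface singularities are $F$-liftable, while the $F$-pure rational double point $E_8^1$ in characteristic $5$ is not (see \cite{KT26b}). So the former are small tilts of $p$-torsionfree towers arising from pairs $(R,(p))$, and the latter is not.
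\end{eg}

The implication (1)$\Rightarrow$(2) of Theorem \ref{thm converse} follows from Lemma \ref{lem tilt} and Theorem \ref{thm tilt}. For the converse, the idea is that the obstructions to lifting beyond $p^2$ are supported on the singular locus. They disappear once $p$ is forced into a high power of $\fs$. This is a form of Newton's method in the spirit of Elkik \cite{Elk73}.

\subsection{Lifting the equations and the Frobenius}
\begin{setting}\label{setting lift}
Assume that $B$ is $F$-liftable. Write a lift of $B$ with Frobenius as a quotient of $P:=W(k)\ps{x_1,\dots,x_n}$. We obtain a row vector $f\in P^m$, an $m\times m'$ matrix $S$ over $P$, and a continuous Frobenius lift $\Phi$ on $P$ such that
\[
\bar P^{m'}\xrightarrow{\ \bar S\ }\bar P^m\xrightarrow{\ \bar f\ }\bar P\longrightarrow B\longrightarrow0
\]
is exact, $fS\in(p^2)$, and $\Phi(f)\in(f,p^2)$. Here the relations $\bar S$ lift modulo $p^2$ by flatness.
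\end{setting}

Put $J:=(\bar f)\subseteq \bar P$. We define two pairs of $B$-modules of row vectors.
\begin{itemize}
\item Let $I_1:=B^m\bar S\subseteq B^{m'}$. Let $Z_1\subseteq B^{m'}$ consist of the vectors that lie in $(I_1)_\fq$ for every prime $\fq\not\supseteq\fs$.
\item Let $I_2\subseteq B^m$ be spanned by the vectors $(\partial_j\bar f)^{(p)}$, and let $Z_2:=\{e\in B^m\mid e\bar S^{(p)}=0\}$.
\end{itemize}
Both $Z_1/I_1$ and $Z_2/I_2$ are killed by a power of $\fs$. For the first this holds by definition. For the second, note that $B_\fq$ is regular when $\fq\not\supseteq\fs$, so $(J/J^2)_\fq\to B_\fq^n$ is a split injection. Hence the complex $B_\fq^{m'}\to B_\fq^m\to B_\fq^n$, given by $\bar S$ and the Jacobian matrix, is split exact in the middle. It remains so after Frobenius base change and dualizing.

By the Artin--Rees lemma, there is $c\ge1$ such that $\fa:=\fs^c$ satisfies
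\begin{equation}\label{AR}
Z_1\cap\fa^2B^{m'}\subseteq\fa I_1,\qquad Z_2\cap\fa B^m\subseteq I_2.
\end{equation}
Choose $\tau_1,\dots,\tau_r\in\m_P$ lifting generators of $\fa$. We also write $\fa$ for the ideal they generate in any $P$-algebra. For $i\ge0$, put
\[
\Lambda_i:=P\ps{\epsilon_1,\dots,\epsilon_r}\Big/\Bigl(p-\sum_a\epsilon_a\tau_a^{2p^i}\Bigr),\qquad \fe:=(\epsilon_1,\dots,\epsilon_r).
\]
Then $p\in\fa^2\fe$ and $\gr_\fe\Lambda_i=\bar P[\epsilon]$. The class of $p$ in $\fe/\fe^2$ is
\[
\ell_i:=\sum_a\epsilon_a\bar{\tau_a}^{\,2p^i}.
\]
Since $\fa$ contains a non-zero-divisor of $B$, the form $\ell_i$ is a non-zero-divisor of $B[\epsilon]$.

\begin{lem}\label{lem equations}
For each $i$, there are $f^{(i)}\equiv f\pmod{p\fa\fe}$ and $S^{(i)}\equiv S\pmod{p\fe}$ over $\Lambda_i$ with $f^{(i)}S^{(i)}=0$. The ring $A_i:=\Lambda_i/(f^{(i)})$ is $p$-torsionfree, and
\[
\gr_\fe A_i=B[\epsilon],\qquad A_i/pA_i=B\ps{\epsilon}/(\ell_i).
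\]
\end{lem}

\begin{lem}\label{lem frobenius}
For each $i$, there are a local homomorphism $\psi_i:A_i\to A_{i+1}$ and an element $u\in1+\fe A_{i+1}$ such that $\psi_i(g)\equiv g^p\pmod p$ for all $g\in P$, and $\psi_i(\epsilon_a)=u\epsilon_a$ for all $a$.
\end{lem}

Both lemmas are proved in Appendix \ref{appendix}.

\subsection{Construction of the tower}
The rings $A_i$ now play the role of the prism in the construction of \cite{Ish26}.

\begin{proof}[Proof of Theorem \ref{thm converse}, (2)$\Rightarrow$(1)]
Choose $N$ with $\fs^N\subseteq\m\cdot(\tau_1^2,\dots,\tau_r^2)B$. Given $\varpi$ as in (2), take $h_a\in\m_P$ such that $\tau:=\sum_ah_a\tau_a^2$ lifts $\varpi$. Define
\[
\theta_{0,a}:=\epsilon_a-h_a\in A_0,\qquad\theta_{i+1,a}:=\psi_i(\theta_{i,a}),\qquad R_i:=A_i/(\theta_{i,1},\dots,\theta_{i,r}).
\]
The $R_i$ are complete Noetherian local rings, and $\psi_i$ induces $t_i:R_i\to R_{i+1}$. By induction on $i$, there is $u_i\in1+\fe A_i$ such that
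\begin{equation}\label{theta}
\theta_{i,a}\equiv u_i\epsilon_a-h_a^{p^i}\pmod{pA_i}\quad\text{for all }a.
\end{equation}

Represent $u_i$ modulo $p$ by an element of $1+\fe B\ps{\epsilon}$. The elements $u_i\epsilon_a$ are new coordinates on $B\ps\epsilon$. Hence the right-hand sides of \eqref{theta} form a regular sequence in $B\ps\epsilon$ with quotient $B$. In this quotient, $\ell_i$ becomes the non-zero-divisor $u_i^{-1}\varpi^{p^i}$. Regular sequences in Noetherian local rings can be permuted. So by Lemma \ref{lem equations}, the sequence $p,\theta_{i,1},\dots,\theta_{i,r}$ is regular on $A_i$. Therefore $R_i$ is $p$-torsionfree, and
\[
R_i/pR_i\cong B/\varpi^{p^i}B
\]
as $P$-algebras.

By Lemma \ref{lem frobenius}, $\bar{t_i}$ is the map $b\mapsto b^p$. It is injective because $B$ is $p$-root closed in $B[1/\varpi]$. Take $F_i$ to be the natural projection. Then conditions (1) and (2) of Setting \ref{setting tower} hold.

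Let $\pi\in R_1$ be the image of $\tau$. Its image in $\bar{R_{i+1}}$ is $\varpi^{p^i}$, which generates $\ker F_i$. By \eqref{theta}, we have
\[
\pi^p\equiv\sum_ah_a^p\tau_a^{2p}\equiv u_1\sum_a\epsilon_a\tau_a^{2p}=u_1p\pmod{p\,\m_{R_1}}.
\]
Thus $\pi^pR_1=pR_1$, and condition (3) holds. The $R_i$ are local with residue characteristic $p$, so the tower is perfectoid. Its small tilt is $\varprojlim B/\varpi^{p^i}B=B$.
\end{proof}

If $B$ is a hypersurface, we may take $m=1$, $m'=0$ and $f^{(i)}=f$. In that case the construction gives
\begin{equation}\label{R0}
R_0=P/(f,\ p-\tau).
\end{equation}

\section{A perfectoid tower without a prism}
Let $H:=zw(z+w)$ and
\[
B:=k\ps{x,y,z,w}/(xy-H^p).
\]
The singular locus of $B$ is defined by $(x,y,H)$ and has codimension two, so $B$ is normal. As observed in \cite{KT26a}, $B$ is $F$-liftable. Indeed, $\phi(xy-H^p)\equiv(xy)^p-(H^p)^p\pmod{p^2}$.

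\begin{prop}\label{prop p3}
For every perfect field $k$, the ring $B$ is not $F$-liftable modulo $p^3$.
\end{prop}
\begin{proof}
Suppose that $A$ is a flat lift over $\Z/p^3$ with a Frobenius lift $\Phi$. Put $D:=W_3(k)\ps{z,w}$. Then $A$ is the quotient of $D\ps{x,y}$ by an element $xy-H^p+p(xa'+yb'-g)$ with $g\in D$. Replacing $x,y$ by $x+pb',y+pa'$ and repeating this once, we may assume that
\[
A=D\ps{x,y}/(xy-G),\qquad G=H^p+pg,\quad g\in D.
\]
Define a $D$-linear map $\rho:A\to D$ by $\rho(\sum a_{ij}x^iy^j):=\sum a_{ii}G^i$. It sends $(x^p,y^p)A$ into $G^pD$, and modulo $p$ it commutes with $p$-th powers. Write $\Phi(x)=x^p+pa$ and $\Phi(y)=y^p+pb$. Then
\begin{equation}\label{PhiG}
\Phi(G)-G^p=p(ay^p+bx^p)+p^2ab.
\end{equation}

Modulo $p^2$, the left-hand side is $pg^p$. Hence $g^p=ay^p+bx^p$ in $B$. Applying $\rho$ gives $\bar g^p\in(H^{p^2})$, so $\bar g\in(H^p)$. After multiplying $x$ by an element of $1+pD$ and renaming, we may therefore assume that $G=H^p+p^2g$. The same computation now gives $ay^p+bx^p=0$ in $B$. Since $x,y$ is a regular sequence on $B$, we get $\bar a\in x^pB$. So the right-hand side of \eqref{PhiG} lies in $(x^p,y^p)A$.

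Write $\Phi(H)=H^p+p\eta$. The left-hand side of \eqref{PhiG} equals $p^2(H^{p(p-1)}\eta+g_1^p)$, where $g_1=g$ for odd $p$ and $g_1=g+\eta$ for $p=2$. Apply $\rho$ and use the flatness of $D/G^pD$ over $\Z/p^3$. This yields
\[
H^{p(p-1)}\rho(\eta)+\rho(g_1)^p\in(H^{p^2})\quad\text{in }k\ps{z,w}.
\]
Thus $H^{p-1}$ divides $\rho(g_1)$, and $\rho(\eta)+g_2^p\in(H^p)$ for some $g_2\in k\ps{z,w}$. By Taylor's formula, $\eta\equiv\delta(H)$ modulo $(p,H_z^p,H_w^p)A$, where subscripts denote partial derivatives. Therefore
\[
\delta(H)+g_2^p\in(H^p,H_z^p,H_w^p)\,k\ps{z,w}.
\]

Expand in the basis $z^iw^j$ ($0\le i,j<p$) of $k\ps{z,w}$ over $k\ps{z^p,w^p}$. Since
\[
\delta(H)=z^pw^p\,\frac{z^p+w^p-(z+w)^p}{p},
\]
the coefficient of $z^{p-1}w$ in $\delta(H)+g_2^p$ is $-z^pw^p$. Taking $p$-th roots, we get
\[
zw\in(H,H_z,H_w)=(H,\ 2zw+w^2,\ z^2+2zw).
\]
This fails in degree two.
\end{proof}

\begin{thm}\label{thm prism}
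For a positive multiple $N$ of $p$, put
\[
R(N):=W(k)\ps{x,y,z,w}/(xy-H^p,\ p-x^N+y^{N+1}).
\]
Then $R(N)$ is a normal domain with reduced special fiber. For $N\gg0$, it admits a perfectoid tower arising from $(R(N),(p))$ with small tilt $B$, but it is not the quotient of a local $\delta$-ring by a principal ideal. In particular, it is not of the form $A/I$ for a prism $(A,I)$.
\end{thm}
\begin{proof}
Put $\varpi:=x^N-y^{N+1}\in B$. The ring $R(N)$ is a $p$-torsionfree complete intersection with special fiber $B/\varpi B$. The Jacobian minor with respect to $x,y$ is
\[
\Delta:=(N+1)y^{N+1}+Nx^N.
\]
Since $\Delta\equiv y^{N+1}\pmod p$, the surface $\Spec B/\varpi B$ is regular off the curve $x=y=H=0$. Being Cohen--Macaulay, it is reduced. At a point of $\Spec R(N)[1/p]$ where $\Delta=0$, the relation $x^N-y^{N+1}=p$ forces $xy\neq0$. Then $H\ne0$, so $H_z$ or $H_w$ is nonzero by Euler's formula. Hence the minor with respect to $y,z$ or to $y,w$ is nonzero. So $R(N)[1/p]$ is regular, and $R(N)$ is normal by Serre's criterion.

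In Section \ref{section converse}, take $f=xy-H^p$ and $\Phi=\phi$. Take for the $\tau_a$ the monomials of degree $c$ in $x,y,H$. For $N>2c$, the element $\tau:=x^N-y^{N+1}$ has the form $\sum h_a\tau_a^2$ with $h_a\in\m_P$. As $B$ is a normal domain, the construction applies. By \eqref{R0}, it gives a tower over $R(N)$ with small tilt $B$.

If $(A,I)$ is a prism with $A/I$ local, then $I$ lies in the Jacobson radical of $A$. So $A$ is local and $I$ is principal. It remains to derive a contradiction from the assumption that $R(N)\cong A_N/(d_N)$, with $A_N$ a local $\delta$-ring, for infinitely many $N$. From now on, $\delta$ denotes the given $\delta$-structure and $\m$ the maximal ideal of the ring at hand.

The sum and product rules for $\delta$ give $\delta(\m^{j+1})\subseteq\m^j$. Since $\delta(p)$ is a unit, $p\notin\m^2$ in $A_N$. On the other hand, $p\in\m^N$ in $R(N)$, so $p\equiv ad_N\pmod{\m^N}$ for some $a\in A_N$. This $a$ must be a unit. Therefore
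\[
A_N/((p)+\m^N)\cong R(N)/\m^N\cong B/\m^N.
\]

Let $A$ be the $\m$-adic completion of a nonprincipal ultraproduct of the $A_N$ (a cataproduct, in the terminology of \cite{Sch10}). The maximal ideals of the $A_N$ are generated by five elements. Hence $A$ is a complete Noetherian local ring, and $A/\m^j$ is the ultraproduct of the rings $A_N/\m^j$. The $\delta$-structure extends to $A$ by continuity. Moreover,
\[
A/pA\cong k^*\ps{x,y,z,w}/(xy-H^p),
\]
where $k^*$ is an ultrapower of $k$, which is again perfect.

We check that $A$ is $p$-torsionfree, as in \cite[Lemma 2.28]{BS22}. If $p^na=0$ with $n\ge1$, expanding $\delta(p^na)=0$ shows that $p^{n-1}$ kills an element congruent to $a^p$ modulo $p$. Since $A/pA$ is reduced, induction on $n$ gives $a\in pA$. So the ideal of $p$-power torsion is $p$-divisible, and it vanishes by Nakayama's lemma. Now $A/p^3A$ contradicts Proposition \ref{prop p3} for the field $k^*$.
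\end{proof}

\section{Complete intersections}
Kawakami--Takamatsu \cite[Theorem A]{KT26a} proved the following lemma for complete local rings with algebraically closed residue field. We need it at nonclosed points, so we check that their argument adapts to imperfect residue fields.

\begin{lem}\label{lem KT}
Let $(S,\m)$ be an $F$-finite, $F$-liftable local complete intersection of dimension $d\ge4$ whose punctured spectrum $U$ is regular. Then $S$ is regular.
\end{lem}
\begin{proof}
The hypotheses pass to the completion of the strict henselization. So we may assume that $S=K\ps{x_1,\dots,x_n}/(f_1,\dots,f_c)$, where $K$ is separably closed and $F$-finite, and $f_1,\dots,f_c$ is a regular sequence in $(x)^2$. Suppose that $c\ge1$.

The sheaf $\Omega_U$ of absolute differentials is locally free of some rank $e$. The Frobenius lift, differentiated and divided by $p$, gives maps $\xi:\Omega_U^j\to F_*\Omega_U^j$. They take values in closed forms and are right inverses to the Cartier operator $C$. As in \cite{BTLM97}, the map $\eta\mapsto(\alpha\mapsto C(\eta\wedge\xi\alpha))$, with $\alpha\in\Omega_U^{e-1}$, is a retraction of $\xi:\Omega_U\to F_*\Omega_U$.

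The Jacobian matrix, taken with respect to the $x_j$ and a $p$-basis of $K$, gives a free resolution of $\Omega_S$ of length one. So $\Omega_S$ has depth at least two and equals $\Gamma(U,\Omega_U)$. Thus $\Omega_S$ is a direct summand of $F^\nu_*\Omega_S$ for every $\nu$. The module $H^{d-1}_\m(\Omega_S)$ is Matlis dual to $T^1:=\operatorname{Ext}^1_S(\Omega_S,S)$, so it has finite length. For $\nu\gg0$ its $\nu$-th Frobenius pushforward is killed by $\m$. Hence $\m T^1=0$.

Now $T^1$ is the quotient of $S^c$ by the partial derivatives of $(f_1,\dots,f_c)$. Those taken along the $p$-basis of $K$ lie in $\m^2S^c$. So the remaining $n$ vectors span the $nc$-dimensional space $\m S^c/\m^2S^c$. It follows that $c=1$ and that the quadratic part of $f_1$ has nondegenerate polar form. Since $K$ is separably closed, the formal Morse lemma gives $S\cong K\ps{x_1,\dots,x_n}/(Q)$. Here $Q$ is a split quadratic form with integer coefficients, and $n\ge5$.

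Lift the $x_j$ to the given lift of $S$. There we have $Q(x)=-pg$ for some $g$. Applying the Frobenius lift to this equation gives
\[
\delta(Q)+g^p\in\bigl(Q,(\partial_1Q)^p,\dots,(\partial_nQ)^p\bigr)K\ps{x_1,\dots,x_n}.
\]
This containment persists over an algebraic closure of $K$. There it is Zdanowicz's criterion \cite[Corollary 4.12]{Zda18} for the quadric to be $F$-liftable. This contradicts \cite[Theorem A]{KT26a}.
\end{proof}

\begin{thm}\label{thm ci}
Let $R$ be a $p$-torsionfree complete Noetherian local ring with residue field $k$. Suppose that $R/pR$ is a complete intersection which is regular in codimension three. Then $R$ admits a perfectoid tower arising from $(R,(p))$ if and only if $R$ is regular.
\end{thm}
\begin{proof}
If $R$ is regular, it admits a tower by \cite[Example 3.62 (1)]{INS25}. Conversely, let $(B,(\varpi))$ be the tilt of a tower. By Lemma \ref{lem tilt} and Theorem \ref{thm tilt}, $B$ is an $F$-finite, $F$-liftable local complete intersection.

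Suppose that $B$ is not regular. Let $\fq$ be a generic point of its singular locus, and let $\mathfrak p$ be a minimal prime over $\fq+(\varpi)$. Then $B_{\mathfrak p}$ is not regular, so neither is $(B/\varpi B)_{\mathfrak p}$. By hypothesis, $\dim B_{\mathfrak p}\ge5$, and hence $\dim B_\fq\ge4$. This contradicts Lemma \ref{lem KT} applied to $B_\fq$.

So $B$ is regular. By \cite{Hay26a}, the base of a perfectoid tower, if Noetherian local with perfect residue field, is regular exactly when the small tilt is. Thus $R$ is regular.
\end{proof}

Codimension three cannot be replaced by two: the log-regular ring $W(k)\ps{x,y,z,w}/(xy-zw)$ admits a tower by \cite{INS25}.

\appendix
\section{Proofs of Lemmas \ref{lem equations} and \ref{lem frobenius}}\label{appendix}
We keep the notation of Section \ref{section converse}. The inclusion $p\in\fa^2\fe$ is used throughout. Sums over $\alpha$ run over the multi-indices of degree $\nu$.

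\subsection{The equations}
We begin with an observation. Let $D$ be $\Lambda_i$ or a localization of it, and let $v$ be a row vector over $D$. Suppose that every relation among the entries of $v$ modulo $\fe$ lifts to a relation over $D$. Then
\begin{equation}\label{strict}
(v)\cap\fe^\nu=(v)\fe^\nu\quad\text{for all }\nu.
\end{equation}
Indeed, suppose that $vb\in\fe^\nu$ for a column vector $b\in\fe^j$ with $j<\nu$. The class of $b$ in $\gr_\fe^jD$ is a relation over $(D/\fe)[\epsilon]$. Subtracting a lift of this relation moves $b$ into $\fe^{j+1}$ without changing $vb$.

\begin{proof}[Proof of Lemma \ref{lem equations}]
Suppose that $f'\equiv f\pmod{p\fa\fe}$ and $S'\equiv S\pmod{p\fe}$ satisfy $f'S'\in p\fa^2\fe^\nu$. For $\nu=1$ we can take $f'=f$ and $S'=S$. Write
\[
f'S'\equiv p\sum_\alpha\epsilon^\alpha e_\alpha\pmod{p\fa^2\fe^{\nu+1}},\qquad e_\alpha\in\fa^2P^{m'}.
\]

\begin{cl}
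The image of $e_\alpha$ in $B^{m'}$ lies in $Z_1$.
\end{cl}
To see this, fix a prime $\fq\not\supseteq\fs$ of $B$, and let $D$ be the localization of $\Lambda_i$ at the corresponding prime. Since $B_\fq$ is regular, some entries $v=(v_1,\dots,v_h)$ of $f'$ reduce modulo $\fe$ to a regular sequence generating $J_\fq$. The columns of $\bar S$ generate all relations on $\bar f$, and $f'S'\in\fe^{\nu+1}$. Hence
\[
(f')\subseteq(v)+\fe(f')+\fe^{\nu+1}\quad\text{in }D.
\]
By Nakayama's lemma, $f'=vU+g$ for some matrix $U$ and some $g\in\fe^{\nu+1}$. Koszul relations lift, so \eqref{strict} gives
\[
f'S'-gS'=vUS'\in(v)\cap\fe^{\nu+1}=(v)\fe^{\nu+1}.
\]
Pass to $\gr_\fe^{\nu+1}D$ and reduce modulo $J$. We find that $\ell_i\sum_\alpha\epsilon^\alpha e_\alpha$ vanishes in $(B^{m'}/I_1)_\fq[\epsilon]$. One coefficient of $\ell_i$ is a unit at $\fq$, so $\ell_i$ is a non-zero-divisor on this module. The claim follows.

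By the claim and \eqref{AR}, there are $g_\alpha\in\fa P^m$ and matrices $T_\alpha$ over $P$ with $e_\alpha+g_\alpha S+fT_\alpha\in(p)$. Put
\[
f'':=f'+p\sum_\alpha\epsilon^\alpha g_\alpha,\qquad S'':=S'+p\sum_\alpha\epsilon^\alpha T_\alpha.
\]
Since $f'\equiv f$ and $S'\equiv S$ modulo $p$, we get
\[
f''S''\in p^2\fe^\nu+p\fa^2\fe^{\nu+1}=p\fa^2\fe^{\nu+1}.
\]
Iterating and taking the $\fe$-adic limit, we obtain $f^{(i)}$ and $S^{(i)}$.

Now \eqref{strict} applies to $f^{(i)}$ and gives $\gr_\fe A_i=B[\epsilon]$. The initial form $\ell_i$ of $p$ is a non-zero-divisor in this ring, so $A_i$ is $p$-torsionfree. The description of $A_i/pA_i$ follows from $f^{(i)}\equiv f\pmod p$.
\end{proof}

\subsection{The Frobenius}
\begin{proof}[Proof of Lemma \ref{lem frobenius}]
Let $y=(y_1,\dots,y_n)$ be elements of $A_{i+1}$ with $y_j\equiv x_j^p\pmod p$. Let $\psi_y:P\to A_{i+1}$ be the continuous homomorphism that extends the Frobenius of $W(k)$ and sends $x_j$ to $y_j$. Then $\psi_y(g)\equiv g^p\pmod p$ for $g\in P$. As $A_{i+1}$ is $p$-torsionfree, we can define $b_a$ and $u$ by
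\[
\psi_y(\tau_a^{2p^i})=\tau_a^{2p^{i+1}}+pb_a,\qquad u:=\Bigl(1+\sum_a\epsilon_ab_a\Bigr)^{-1}.
\]
Then $\sum_au\epsilon_a\psi_y(\tau_a^{2p^i})=p$. So $\epsilon_a\mapsto u\epsilon_a$ extends $\psi_y$ to a homomorphism $\Lambda_i\to A_{i+1}$. It sends $\fe$ into $\fe$, and $\fa$ into $\fa+(p)=\fa$. We must find $y$ with $\psi_y(f^{(i)})=0$.

In $A_{i+1}$ we have $f\in p\fa\fe$, because $f^{(i+1)}=0$. So for $y=\Phi(x)$, Setting \ref{setting lift} gives
\[
\psi_y(f^{(i)})\in\Phi(f)+p\fa\fe\subseteq p\fa\fe.
\]

Suppose now that $\psi_y(f^{(i)})\in p\fa\fe^\nu$ for some $\nu\ge1$, and write
\[
\psi_y(f^{(i)})\equiv p\sum_\alpha\epsilon^\alpha e_\alpha\pmod{p\fa\fe^{\nu+1}},\qquad e_\alpha\in\fa P^m.
\]
Divide the identity $\psi_y(f^{(i)})\psi_y(S^{(i)})=0$ by $p$ and read it in $\gr^\nu_\fe A_{i+1}$. This shows that the image of $e_\alpha$ in $B^m$ lies in $Z_2$. By \eqref{AR}, there are $c_{\alpha j}\in P$ with
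\begin{equation}\label{solve}
e_\alpha+\sum_jc_{\alpha j}(\partial_jf)^{(p)}\in(f,p)P.
\end{equation}
The ideal on the right maps into $pA_{i+1}$.

Put $y'_j:=y_j+p\sum_\alpha\epsilon^\alpha c_{\alpha j}$. For $g\in P$, Taylor's formula gives
\begin{equation}\label{taylor}
\psi_{y'}(g)-\psi_y(g)\equiv p\sum_{\alpha,j}\epsilon^\alpha c_{\alpha j}(\partial_jg)^p\pmod{p^2\fe^\nu}.
\end{equation}
In particular, the $b_a$ change by elements of $\fe^\nu$, and $u$ changes by an element of $\fe^{\nu+1}$. Hence $\psi_{y'}\equiv\psi_y\pmod{\fe^{\nu+1}}$ on all of $\Lambda_i$.

The vector $f^{(i)}-f$ has the form $p\sum_a\tau_ag_a$ with $g_a\in\Lambda_i^m$. So its images under $\psi_{y'}$ and $\psi_y$ differ by an element of $p(p\fe^\nu+\fa\fe^{\nu+1})=p\fa\fe^{\nu+1}$. Combining this with \eqref{solve} and with \eqref{taylor} for the entries of $f$, we obtain
\[
\psi_{y'}(f^{(i)})\in p\fa\fe^{\nu+1}.
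\]
The successive tuples $y$, and the homomorphisms $\psi_y$, converge $\fe$-adically. The limit kills $f^{(i)}$ and induces the required $\psi_i$.
\end{proof}

\end{document}
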